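\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}

\begin{center}
{\large \bf On the exact design of infinite spectra\\ of non-Gamov decay states\\[1cm]}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

All discrete spectra of bounded complex potentials vanishing at infinity on the
line are described. A sequence of complex energies, with any multiplicities, is
the complete set of levels of such a potential if and only if its distance from
the continuous spectrum tends to zero. The levels are placed exactly, no others
appear, and the height of the potential is the least possible up to an absolute
factor. They can also be added to a given finite-range system without moving
its own levels. The potential is assembled from explicit supersymmetric blocks
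and weak gratings which prevent the birth of unwanted states. For spectra
symmetric about the real axis, $L^p$ bounds are obtained as well.

\vspace{0.4cm}

\section{Introduction}

Supersymmetric (SUSYQ) transformations create, remove or move separate levels
of $H=-\partial^2+V(x)$ and leave the others in place \cite{CKS}. They also
apply to complex potentials \cite{B,A}. Chabanov and Zakhariev \cite{CZ} used
two steps, at energies ${\cal E}$ and ${\cal E}+i\Gamma$, to give an imaginary
part to one chosen energy. For $\Gamma<0$ the resulting state decays in time
but, unlike a Gamov state, is square integrable. They left the regularity of
the new potential to a numerical check, and for ${\cal E}$ in the continuum
their SUSYQ perturbation does not vanish at infinity. Complex two-step
transformations were studied further in \cite{FMR,Sam}. A finite chain of such
steps controls only finitely many levels.

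Infinite sets of complex levels have been produced by other means. Pavlov
\cite{Pav} made them accumulate at a positive energy by using a complex
boundary condition. B\"ogli \cite{Bo} found small decaying potentials whose
levels accumulate at every point of $[0,\infty)$. Cuenin \cite{Cu} made this
quantitative. In one dimension he takes targets $E_n$ in a narrow sector about
the positive axis, with
$\sum|E_n|^{1/2}|\im E_n|^{p-1}\log|E_n/\im E_n|<\infty$ for some $p>1$, and
obtains a potential in $L^p$ with a level exponentially close to each target.
The constructions of \cite{Bo,Cu} work in any dimension. However, they locate
the levels only approximately and do not exclude additional ones. To our
knowledge, it has not been determined which sets can be the whole discrete
spectrum.

Here we answer this question on the line. By a {\it level} we mean an
eigenvalue outside $[0,\infty)$, always counted with its algebraic
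multiplicity. Let $d(E)$ be the distance from $E$ to $[0,\infty)$. We call a
potential {\it admissible} if it is bounded, has compact support, and its
reflection coefficient for waves coming from the right is bounded at real
momenta. Every real bounded potential of compact support is admissible,
including zero. The letter $C$ denotes absolute constants. We prove three
statements.

(I) {\it Let $V_0$ be admissible and let $E_1,E_2,\dots$ be points outside
$[0,\infty)$, repetitions allowed. If there are infinitely many, assume
$d(E_n)\to0$. Then there is a smooth $\Delta V$, vanishing to the left of any
given point and tending to zero at $+\infty$, such that the eigenvalues of
$V_0+\Delta V$ are exactly those of $V_0$ together with the $E_n$, and}
\begin{equation}
\sup_x|\Delta V(x)|\le C\sup_n d(E_n).
\label{sup}
\end{equation}

(II) {\it If the collection $\{E_n\}$, with multiplicities, is invariant under
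complex conjugation, one can have in addition, for all $p\ge1$,}
\begin{equation}
\int|\Delta V|^p\,dx\le C^p\sum_n|E_n|^{1/2}d(E_n)^{p-1}.
\label{lp}
\end{equation}

(III) {\it The levels of any bounded potential $V$ vanishing at infinity
satisfy $d(E_n)\le\sup|V|$. If there are infinitely many, then $d(E_n)\to0$.}

Statement (III) is the standard easy converse. It shows that (I) with $V_0=0$
gives all possible discrete spectra, and that (\ref{sup}) is then optimal up to
the value of $C$. Statement (II), applied to the targets together with their
conjugates, removes the logarithm from Cuenin's condition and determines the
whole spectrum exactly. It does not give his pointwise rate of decay.

As in \cite{Pe,Bo,Cu}, we place blocks far from one another. The main
difficulty is that two complex reflectors form a resonator which may have many
levels of its own. We avoid these by constructing a one-level block which
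reflects essentially at a single momentum, and by first cancelling the
reflection of the preceding blocks at that momentum.

\section{Formalism}

We begin with the regularity question of \cite{CZ}. Let $V_0$ be real, let
$\psi_0$ be a real nonzero solution at a real energy ${\cal E}$, and let
$\tilde\psi_0$ be a solution at ${\cal E}+i\Gamma$, $\Gamma\ne0$. The double
transformation gives
$$
V_2=V_0-2(\theta'/\theta)',\qquad
\theta=\psi_0'\tilde\psi_0-\psi_0\tilde\psi_0'.
$$
Give $\tilde\psi_0$ real initial data at some point $x_1$, not proportional to
those of $\psi_0$. The flux $j=\im(\overline{\tilde\psi_0}\,\tilde\psi_0')$
obeys $j'=-\Gamma|\tilde\psi_0|^2$, so $x_1$ is its only zero. At a zero of
$\theta$ the vector $(\tilde\psi_0,\tilde\psi_0')$ would be a multiple of a
real vector, and $j$ would vanish. Since $\theta(x_1)\neq0$, {\it with this
choice $V_2$ has no singularities for any $\Gamma$} (compare Proposition 1 of
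\cite{Sam}).

For infinitely many levels we also need estimates. It is convenient to write
each added potential as $W^2+W'$, with a complex superpotential $W$, and to use
the Zakharov--Shabat system \cite{ZS}
\begin{equation}
y'=M(k)y,\qquad M(k)=\begin{pmatrix}ik&W\\ W&-ik\end{pmatrix}.
\label{sys}
\end{equation}
The functions $\psi=y_1+y_2$ and $\chi=y_1-y_2$ satisfy
$(\partial-W)\psi=ik\chi$ and $(\partial+W)\chi=ik\psi$. Hence $\psi$ solves
the Schr\"odinger equation with the potential $W^2+W'$ at $E=k^2$. For a level
we take $\im k>0$, and then
\begin{equation}
|k|\,\im k\le d(k^2)\le2|k|\,\im k.
\label{dist}
\end{equation}

Put $y=(z_1e^{ikx},z_2e^{-ikx})$, so that
\begin{equation}
z_1'=We^{-2ikx}z_2,\qquad z_2'=We^{2ikx}z_1.
\label{z}
\end{equation}
Interchanging the components of a solution changes $k$ to $-k$. For
$W\in L^1$ and real $k$, the matrix taking $z(-\infty)$ to $z(+\infty)$
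therefore has the form
$$
T_W(k)=\begin{pmatrix}a_W(-k)&b_W(k)\\ b_W(-k)&a_W(k)\end{pmatrix},
\qquad\det T_W=1.
$$
Translating $W$ by $\ell$ preserves $a_W$ and multiplies $b_W$ by
$e^{-2ik\ell}$. Iteration of (\ref{z}) gives
\begin{equation}
\|T_W\|\le e^{\|W\|_1},\qquad
\|T_W-T_{\tilde W}\|\le e^{\|W\|_1+\|\tilde W\|_1}\|W-\tilde W\|_1,
\label{cont}
\end{equation}
\begin{equation}
a_W=1+O(\|W\|_1^2),\quad b_W=\hat W+O(\|W\|_1^3),\quad
\hat W(k)=\int We^{-2ikx}dx.
\label{born}
\end{equation}
For $W$ supported in a fixed finite interval, $T_W$ is entire and (\ref{born})
holds locally uniformly in complex $k$.

Next we write the double transformation as a Darboux matrix \cite{MS}. Take
solutions $y^{(1)},y^{(2)}$ of (\ref{sys}) at non-real momenta $q_1,q_2$, with
the corresponding $\psi_j,\chi_j$. Define
$$
D(k)=\begin{pmatrix}k^2+c_1k+c_2&c_3k+c_4\\
-c_3k+c_4&k^2-c_1k+c_2\end{pmatrix}
$$
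by the conditions $D(q_j)y^{(j)}=0$. These are the linear equations
\begin{equation}
\begin{split}
(q_j^2+c_2+c_4)\psi_j+(c_1-c_3)q_j\chi_j&=0,\\
(q_j^2+c_2-c_4)\chi_j+(c_1+c_3)q_j\psi_j&=0,\qquad j=1,2.
\end{split}
\label{lin}
\end{equation}
They have a unique solution $c_1(x),\dots,c_4(x)$ provided that
$$
\theta_1=q_1\chi_1\psi_2-q_2\psi_1\chi_2\ne0,\qquad
\theta_2=q_1\psi_1\chi_2-q_2\chi_1\psi_2\ne0.
$$
Let $\tilde M$ be the matrix (\ref{sys}) for
\begin{equation}
\tilde W=W-2ic_3=W-i(q_1^2-q_2^2)
\Big(\frac{\psi_1\psi_2}{\theta_1}-\frac{\chi_1\chi_2}{\theta_2}\Big).
\label{Wt}
\end{equation}
In $D'+DM-\tilde MD$ the terms with $k^3$ and $k^2$ cancel. What remains has
the form of $D$ without the terms $k^2$, and annihilates $y^{(j)}$ at $k=q_j$.
Its coefficients solve the homogeneous version of (\ref{lin}), so they vanish.
Thus $D$ maps solutions for $W$ to solutions for $\tilde W$. On $\psi$ it acts
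as a second-order operator annihilating $\psi_1$ and $\psi_2$, so this is the
transformation of \cite{CZ}, with $\theta=i\theta_1$.

Introduce the ratios $X=y^{(1)}_2/y^{(1)}_1$ and $Y=y^{(2)}_1/y^{(2)}_2$. They
obey
\begin{equation}
X'=-2iq_1X+W(1-X^2),\qquad Y'=2iq_2Y+W(1-Y^2).
\label{ric}
\end{equation}
Equations (\ref{lin}) depend only on the directions of the $y^{(j)}$. For the
vectors $(1,X)$ and $(Y,1)$ one has
$\theta_{1,2}=\pm(q_1+q_2)(1-XY)+(q_1-q_2)(Y-X)$. With
$\varepsilon=(q_1-q_2)/(q_1+q_2)$, Eq.~(\ref{Wt}) becomes
\begin{equation}
\tilde W-W=-2i(q_1-q_2)\,
\frac{(X+Y)(1-XY)+\varepsilon(X-Y)(1+XY)}
{(1-XY)^2-\varepsilon^2(X-Y)^2}.
\label{F}
\end{equation}

We shall use this formula in the following situation. The function $W$ is even,
continuous and integrable, $X(0)=Y(0)=-i$, both ratios tend to zero
exponentially at $+\infty$, and
\begin{equation}
|\varepsilon|\le\tfrac1{10},\qquad |X|,|Y|\le2,\qquad
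|1-XY|\ge\tfrac12\qquad(x\ge0).
\label{good}
\end{equation}
The modulus of the denominator in (\ref{F}) is then at least $0.09$. So for
$x\ge0$ we have $\theta_1\theta_2\ne0$ and
\begin{equation}
\begin{split}
|\tilde W-W|&\le C|q_1-q_2|\,(|X|+|Y|),\\
|\tilde W'-W'|&\le C|q_1-q_2|\,(|X'|+|Y'|).
\end{split}
\label{est}
\end{equation}
For even $W$ the map
\begin{equation}
y(x)\mapsto(-y_2(-x),\,y_1(-x))
\label{J}
\end{equation}
preserves solutions, and it multiplies our $y^{(1)},y^{(2)}$ by $i,-i$. Up to
constant factors, passing from $x$ to $-x$ therefore replaces
$(\psi_j,\chi_j)$ by $(\chi_j,-\psi_j)$ and $(\theta_1,\theta_2)$ by
$(-\theta_2,-\theta_1)$. Hence $\tilde W$ is even and has no singularities.

At $+\infty$ the directions of $y^{(1)},y^{(2)}$ tend to $(1,0),(0,1)$. By
(\ref{lin}), $D$ tends to the diagonal matrix with entries $(k-q_1)(k+q_2)$ and
$(k+q_1)(k-q_2)$. At $-\infty$ the two entries change places. Consequently
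\begin{equation}
a_{\tilde W}=\frac{(k+q_1)(k-q_2)}{(k-q_1)(k+q_2)}\,a_W,\qquad
b_{\tilde W}=b_W.
\label{ab}
\end{equation}

We also need one solvable model of Bargmann type \cite{ChS}. Take numbers
$\alpha_0$, $\beta_0\ne0$ and $\omega$ with $\omega^2=\alpha_0^2-\beta_0^2$ and
$\im\omega>0$. For $x\ge0$ put
\begin{equation}
\xi=\frac{\beta_0e^{2i\omega x}}{\alpha_0+\omega},\quad
\alpha=\omega\frac{1+\xi^2}{1-\xi^2},\quad
\beta=\frac{2\omega\xi}{1-\xi^2},\quad W(\pm x)=2i\beta(x),
\label{eck}
\end{equation}
assuming that $\xi^2\neq1$ there. Then $\alpha(0)=\alpha_0$,
$\beta(0)=\beta_0$, $\alpha'=2i\beta^2$ and $\beta'=2i\alpha\beta$. It follows
that
\begin{equation}
f(x,k)=\frac{e^{ikx}}{k+\omega}\,\big(k+\alpha(x),\ \beta(x)\big)
\label{f}
\end{equation}
solves (\ref{sys}) for $x\ge0$. Its image under (\ref{J}) is the solution with
$z(-\infty)=(0,1)$. Taking determinants of solutions at $x=0$ gives
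$a_W=f_1^2+f_2^2$ and $b_W(k)=-f_1(k)f_2(-k)-f_2(k)f_1(-k)$, that is,
\begin{equation}
a_W=\frac{(k+\alpha_0)^2+\beta_0^2}{(k+\omega)^2},\qquad
b_W=\frac{2\alpha_0\beta_0}{k^2-\omega^2}.
\label{eckab}
\end{equation}

\section{Bound states}

Let $U$ be a bounded potential with compact support ending at $x_+$. The
solution equal to $e^{-ikx}$ on the left of the support equals
$Ae^{-ikx}+Be^{ikx}$ on the right, and $R=B/A$ is the reflection coefficient.
We recall the standard consequences of the Volterra equation for this solution
\cite{ChS}. The functions $kA$, $kB$ and $A+B$ are entire, and
$A(k)A(-k)-B(k)B(-k)=1$. Both $A-1$ and $Be^{2ikx_+}$ are $O(1/k)$ for large
$k$ with $\im k\ge0$.

If $A$ has a pole at $k=0$, we multiply $A$ and $B$ by $k/(k+i)$. In either
case they are now holomorphic for $\im k\ge0$ and have no common zero there.
Thus $U$ is admissible exactly when $A$ has no real zeros. In that case
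\begin{equation}
R(\kappa)R(-\kappa)\ne1\qquad\mbox{for real }\kappa\ne0.
\label{ne1}
\end{equation}

The levels correspond to the zeros of $A$ with $\im k>0$, and the order of a
zero is the algebraic multiplicity. Indeed, each level $E_0$ has one
eigenfunction. A Jordan chain of length $m$ is a solution modulo $(E-E_0)^m$
with square integrable coefficients and nonzero constant term. Decay at
$-\infty$ makes it a multiple of the solution above, and decay at $+\infty$
then means that $A$ vanishes to order at least $m$. For admissible $U$ we
denote by $P(k)$ the monic polynomial with these zeros, and by $N$ its degree.

To {\it append} a smooth compactly supported $v$ will mean to add $v^2+v'$ to
$U$, with the support of $v$ lying to the right of $x_+$. The new amplitudes are
\begin{equation}
\tilde A=a_v(k)A+b_v(-k)B,\qquad \tilde B=a_v(-k)B+b_v(k)A.
\label{comp}
\end{equation}
Suppose $v$ is supported in $[\ell,\infty)$. The same Volterra estimates show
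that $a_v-1$ and $e^{-2ik\ell}b_v(-k)$ tend to zero for large $k$ with
$\im k\ge0$. By (\ref{cont}) and the maximum principle,
\begin{equation}
|b_v(-k)|\le e^{\|v\|_1}e^{-2\ell\,\im k},\qquad\im k\ge0.
\label{far}
\end{equation}

{\it Fine tuning.} Fix an admissible $U$, a real $\kappa\neq0$ and a finite
interval to the right of $x_+$. Append a small $h$ supported in this interval.
By (\ref{cont}), $A$ and $R$ change uniformly little on the real axis. The new
potential is admissible and, by Rouch\'e's theorem, still has $N$ levels. The
coefficients of $P$ can be expressed through contour integrals of
$k^mA'/A$, so they are holomorphic in $h$. By (\ref{born}) and (\ref{comp}),
the first variations are
$$
\delta A=B(k)\hat h(-k),\qquad \delta R=\hat h(k)-R(k)^2\hat h(-k).
$$
Write $A=PG$. Then $\delta P$ is the polynomial of degree less than $N$ which
interpolates $(B/G)\,\hat h(-k)$ at the zeros $k_j$ of $P$, with their
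multiplicities $m_j$. The factor $B/G$ does not vanish at these points. The
functions
$$
x^me^{2ik_jx}\quad(0\le m<m_j),\qquad e^{\pm2i\kappa x},\qquad
xe^{\pm2i\kappa x}
$$
are linearly independent on the interval, so their integrals against $h$ can be
chosen at will. Hence $\delta P$, $\delta R(\kappa)$ and $\delta R'(\kappa)$
are arbitrary.

Apply the inverse function theorem on a suitable $(N+2)$-dimensional space of
functions $h$. We obtain a holomorphic family $h_t$, with $h_0=0$, whose
potentials $U_t$ satisfy
\begin{equation}
P_t=P+t_P,\qquad R_t(\kappa)=R(\kappa)+t_0,\qquad
R_t'(\kappa)=R'(\kappa)+t_1.
\label{tune}
\end{equation}
Here $t=(t_P,t_0,t_1)$ is small and $t_P$ is a polynomial of degree less than
$N$. Components of $t$ which are not needed will be set to zero.

{\it Joining distant blocks.} Let $\tau$ run over a small closed ball. It
consists of $t$ and possibly of other parameters. Let $v=v_{\tau,\ell}$ be
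smooth, with compact support in $[\ell,\infty)$, continuous in $\tau$ as an
element of $L^1$, and bounded in $L^1$ uniformly in $\tau$ and $\ell$. We make
two assumptions as $\ell\to\infty$.

First, $a_v\to a^*_\tau$ uniformly in $\tau$ and real $k$. Here $a^*_\tau$ is
rational, equals $1$ at infinity, and has zeros and poles continuous in $\tau$.
It has no real zeros and no poles with $\im k\ge0$. Let $Q_\tau$ be the monic
polynomial of its zeros with $\im k>0$. Second, for all large $\ell$,
\begin{equation}
|R_t(k)\,b_v(-k)|<|a_v(k)|\qquad\mbox{for all $\tau$ and all real $k$}.
\label{rou}
\end{equation}
This says that a wave is weakened by a round trip between the two blocks.

{\it Then, for large $\ell$, appending $v$ to $U_t$ gives an admissible
potential. Its polynomial is continuous in $\tau$ and tends to $P_tQ_\tau$
uniformly.}

To see this, note that by (\ref{comp}) and (\ref{rou}) the function $\tilde A$
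has no real zeros. Rouch\'e's theorem on large half-discs shows that it has as
many zeros in the upper half-plane as $a_vA_t$. For large $\ell$ the same
theorem shows that this number is $N+\deg Q_\tau$. By the maximum principle and
(\ref{far}), $\tilde A\to a^*_\tau A_t$ on compact subsets of the open
half-plane, uniformly in $\tau$. Take any convergent sequence of parameters
with $\ell\to\infty$. By Hurwitz's theorem, the $N+\deg Q_\tau$ zeros of the
limit attract that many zeros of $\tilde A$, and no others are left. Compactness
of the ball gives uniform convergence of the polynomials. The same argument at
fixed $\ell$ gives continuity in $\tau$.

To turn such limits into exact equalities we use the {\it degree principle}.
Suppose a holomorphic map from a ball in $\mathbb C^n$ to $\mathbb C^n$ has an
isolated zero at the centre. Then continuous maps converging to it uniformly
eventually have zeros which tend to the centre. The reason is that the local
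degree of a holomorphic map is positive \cite{Mi}. A similar stability argument
is used in \cite{CdV} to prescribe real eigenvalues.

{\it Attaching levels exactly.} Let $k_1,\dots,k_m$ be given in the upper
half-plane; we shall need $m=1,2$. Let $W_s$ be a family of uniformly bounded
Lipschitz superpotentials, continuous in $L^1$, where $s$ runs over a small
closed ball in $\mathbb C^m$. Suppose that $a_{W_s}$ is a rational function of
the kind just described, with upper zeros $k_j+s_j$, and that
\begin{equation}
|R(k)\,b_{W_s}(-k)|\le\tfrac12|a_{W_s}(k)|
\qquad\mbox{for all $s$ and all real $k$}.
\label{half}
\end{equation}
{\it Then the levels $k_1^2,\dots,k_m^2$, and no others, can be added to $U$ by
a perturbation lying beyond any given point. The old levels are unchanged and
the new potential is admissible. Up to an arbitrarily small error, the height
and the $L^1$ norm of the perturbation are at most, respectively,}
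\begin{equation}
\sup_s\big(\|W_s\|_\infty^2+\|W_s'\|_\infty\big),\qquad
\sup_s\big(\|W_s\|_2^2+\|W_s'\|_1\big).
\label{cost}
\end{equation}

Indeed, take a smooth $\zeta$ with $0\le\zeta\le1$, supported in $[-1,1]$ and
equal to $1$ near zero. Multiply $W_s$ by $\zeta(x/\ell)$, mollify on the scale
$1/\ell$, and translate by $3\ell$. Call the result $v$. Before the translation
it tends to $W_s$ in $L^1$, uniformly on our compact family. By (\ref{cont}) and
(\ref{half}), both joining assumptions hold for $\tau=(t_P,s)$ in a small ball.
The new polynomial therefore tends to
$$
(P+t_P)\prod_{j=1}^m(k-k_j-s_j).
$$
A polynomial has only finitely many factorizations into monic factors. So
$\tau=0$ is an isolated point at which this product equals $P\prod(k-k_j)$,
even if new and old levels coincide. By the degree principle, for large $\ell$
the new polynomial equals $P\prod(k-k_j)$ exactly at some $\tau_\ell\to0$. The
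tuning function $h_t$ then tends to zero in $C^1$ on its fixed interval. The
cut-off adds $O(1/\ell)$ to the norms in (\ref{cost}), and mollification does
not increase them. This proves the assertion.

{\it Reflectionless blocks.} Condition (\ref{half}) is automatic when
$b_{W_s}=0$. Let the desired level be $E=k_0^2$, with $k_0=\kappa+i\eta$ and
$\eta>0$. We use the soliton and the breather of the modified KdV equation
\cite{Wa}, with complex parameters.

Suppose first that $\eta>|\kappa|/20$. Put $q=k_0+s$ and take $\alpha_0=0$,
$\beta_0=iq$, $\omega=q$ in (\ref{eck}). Then
$$
W_s=-\frac{2q}{\cos2qx},\qquad a_{W_s}=\frac{k-q}{k+q},\qquad b_{W_s}=0.
$$
For small $s$ we have $\im q\ge|q|/21$, and therefore
$$
|\cos2qx|^2=\cos^2(2x\,\re q)+\sinh^2(2x\,\im q)\ge C^{-1}e^{4|x|\im q}.
$$
Here the first term is used for $2|qx|\le1$ and the second otherwise. It
follows that
\begin{equation}
|W_s|\le C\eta\,e^{-\eta|x|},\qquad |W_s'|\le C\eta|k_0|\,e^{-\eta|x|}.
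\label{sol}
\end{equation}

Now let $\eta\le|\kappa|/20$. Transform $W=0$ with $q_2=k_0+s_1$ and
$q_1=\bar k_0-s_2$, so that $X=-ie^{-2iq_1x}$ and $Y=-ie^{2iq_2x}$. At $s=0$ we
have $1-XY=1+e^{-4\eta x}$ and $|\varepsilon|\le1/20$. Hence (\ref{good}) holds
for small $s$, and (\ref{est}) gives (\ref{sol}) again. By (\ref{ab}) this
block is reflectionless, with upper zeros $k_0+s_1$ and $-\bar k_0+s_2$. It
serves to attach the pair $E,\bar E$.

In both cases (\ref{dist}), (\ref{cost}) and (\ref{sol}) show that the added
potential has height at most $Cd(E)$ and $L^1$ norm at most $C|E|^{1/2}$.

{\it Infinitely many levels.} A bounded $V$ vanishing at infinity is a
relatively compact perturbation of $-\partial^2$. So the essential spectrum is
$[0,\infty)$, and the rest consists of isolated eigenvalues of finite
algebraic multiplicity \cite{Ka}.

Suppose that, starting from $V_0$, we attach the prescribed levels in
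successive stages. Let stage $n$ lie to the right of all earlier stages and of
the point $x=n$. Suppose that the stage which attaches $E$ has height at most
$Cd(E)$. The sum $\Delta V$ of the stages is smooth, tends to zero and
satisfies (\ref{sup}). The potentials $V_n$ obtained after $n$ stages converge
uniformly to $V=V_0+\Delta V$.

Take any closed disc outside $[0,\infty)$ whose boundary contains no level of
$V$. On this boundary the resolvents for $V_n$ converge in norm to the resolvent
for $V$. So do the Riesz projections, and their ranks coincide for large $n$.
The disc contains only finitely many prescribed levels, and all of them have
been attached when $n$ is large. Hence $V$ has exactly the required levels and
multiplicities. It has no eigenvalues in $[0,\infty)$, since it vanishes on a
left half-line.

This proves (II). We attach the levels with $\eta>|\kappa|/20$ one at a time
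and the others in conjugate pairs. Inequality (\ref{lp}) follows by applying
$\|u\|_p^p\le\|u\|_\infty^{p-1}\|u\|_1$ to each stage $u$. Each term in
(\ref{lp}) has the right order, since for $V_0=0$ even one level $E$ requires
$|E|^{1/2}d(E)^{p-1}\le C_p\int|\Delta V|^pdx$ \cite{Fr}.

Let us also verify (III). At a level $E=k^2$ the operator
$V(-\partial^2-E)^{-1}$ has norm at least $1$. This gives $d(E)\le\sup|V|$.
Given $\gamma>0$, write $V$ as the sum of a part bounded by $\gamma/2$ and a
part $u$ of compact support. For $d(E)\ge\gamma$ the first part contributes at
most $1/2$ to the norm. By (\ref{dist}), the squared Hilbert--Schmidt norm of
the second contribution is
$$
\frac{\|u\|_2^2}{4|k|^2\,\im k}\le\frac{\|u\|_2^2}{2\gamma|k|}.
$$
So the levels with $d(E)\ge\gamma$ lie in a compact set outside $[0,\infty)$,
and there are finitely many of them.

\section{Transformation of scattering states}

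To prove (I) it remains to attach a level $E=k_0^2$ with $\eta\le|\kappa|/20$
without its conjugate, at a height of at most $Cd(E)$. A soliton is of no use
here, since it does not become small as $\eta\to0$. Instead we draw a level a
very short way out of the continuum and then shift it to $E$ by the double
transformation.

{\it A block with a narrow reflection band.} Let $\delta>0$ be small. The
constants in the symbols $O(\cdot)$ for this block may depend on $k_0$, but not
on $\delta$, $s$ or $x\ge0$. In (\ref{eck}) take
$$
\alpha_0=-\kappa+i\delta,\qquad\beta_0=2\delta,\qquad
\omega=\alpha_0+O(\delta^2).
$$
Then $\xi=O(\delta)$, both $W$ and $W'$ are $O(\delta)$, and
$$
\alpha=\alpha_0+O(\delta^2),\qquad
\beta=2\delta e^{2i\omega x}(1+O(\delta^2)).
$$
By (\ref{eckab}) the zeros of $a_W$ are $\kappa+i\delta$ and
$\kappa-3i\delta$. We shift the first of them by choosing
$$
q_1=\kappa+i\delta,\qquad q_2=k_0+s,\qquad|s|\le\delta.
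$$

Take $y^{(1)}=f(x,q_1)$. Since $q_1+\alpha_0=2i\delta$, we have $X(0)=-i$ and
$$
X=\frac{\beta}{q_1+\alpha}=-ie^{2i\omega x}(1+O(\delta)).
$$
Let $y^{(2)}(0)=(-i,1)$. The numbers $\omega\pm q_2$ stay away from zero, so
(\ref{f}) gives
$$
e^{\mp iq_2x}f(x,\pm q_2)=(1,0)+O(\delta e^{-2x\,\im\omega}).
$$
Expand $y^{(2)}$ in $f(x,q_2)$ and in $f(x,-q_2)$ with its components
interchanged. The coefficients are $-i+O(\delta)$ and $1+O(\delta)$. Hence
$$
Y=-ie^{2iq_2x}+O(\delta e^{-2x\,\im\omega}).
$$
Since $\omega+q_2=i\eta+O(\delta)$, we obtain
$$
1-XY=1+e^{-2\eta x}+O(\delta),\qquad|\varepsilon|\le\tfrac1{40}+O(\delta).
$$

So (\ref{good}) holds for small $\delta$. Denote the transformed superpotential
by $W_s$. We have $|q_1-q_2|\le2\eta$, and (\ref{ric}) gives
$|X'|,|Y'|\le C|k_0|$. By (\ref{est}), for all sufficiently small $\delta$,
\begin{equation}
|W_s|\le C\eta,\qquad|W_s'|\le C\eta|k_0|,
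\label{one}
\end{equation}
with an absolute $C$. For fixed $\delta$, the function $W_s(x)$ is continuous
in $s$ and is bounded by a constant times $e^{-2|x|\im\omega}$. The family is
therefore continuous in $L^1$. From (\ref{ab}) and (\ref{eckab}),
$$
a_{W_s}=\frac{(k-\kappa+3i\delta)(k+\kappa+i\delta)(k-q_2)}
{(k+\omega)^2(k+q_2)},\qquad
b_{W_s}=\frac{4\delta\alpha_0}{k^2-\omega^2}.
$$
The only zero of $a_{W_s}$ with $\im k\geq0$ is $q_2$, and all its poles lie in
the lower half-plane. For real $k$,
\begin{equation}
\begin{split}
\left|\frac{b_{W_s}(-k)}{a_{W_s}(k)}\right|
&=\frac{4\delta|\alpha_0|}{|k-\omega|\,|k+\kappa+i\delta|}\cdot
\frac{|k+\omega|}{|k-\kappa+3i\delta|}\cdot\frac{|k+q_2|}{|k-q_2|}\\
&\le\frac{K\delta}{(k+\kappa)^2+\delta^2},
\end{split}
\label{band}
\end{equation}
where $K$ depends only on $k_0$. We used $\omega=-\kappa+i\delta+O(\delta^2)$
in the first two factors and $\im q_2\ge\eta/2$ in the third.

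Suppose that the reflection coefficient of $U$ has a {\it double zero} at
$-\kappa$. As $R$ is bounded, $|R(k)|\le K_1(k+\kappa)^2$ on the whole real
axis for some $K_1$. Then (\ref{band}) gives (\ref{half}) as soon as
$KK_1\delta\le1/2$. By (\ref{one}), this choice of $\delta$ does not affect
the height of the block.

{\it Cancelling the reflection.} The double zero can always be arranged.
{\it For any admissible $U$ and real $\kappa\ne0$ there is a smooth
perturbation of compact support and arbitrarily small height, lying beyond any
given point, such that the new potential is admissible, has exactly the same
levels, and satisfies $R(\kappa)=R'(\kappa)=0$.}

We use gratings with a single harmonic, which reflect from one side only
\cite{Lin}. Mostafazadeh \cite{Mo} used one-sided reflectors to prescribe the
scattering at one momentum. Here we must also cancel the derivative and keep
the whole discrete spectrum fixed.

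Let $g\ge0$ be smooth, supported in $[1,2]$, with integral $1$. For complex
$\sigma$ put
$$
v(x)=\frac{\sigma}{\ell}\,g(x/\ell)\,e^{2i\kappa x}.
$$
Then $\|v\|_1=|\sigma|$, while $v$ and $v'$ are $O(1/\ell)$. Uniformly in real
$k$,
\begin{equation}
a_v(k)=1+O(1/\ell),\qquad
b_v(k)=\sigma\hat g\big(\ell(k-\kappa)\big)+O(1/\ell).
\label{grat}
\end{equation}
To check this, consider the solution of (\ref{z}) with $z(-\infty)=(0,1)$. Both
$\sup|z|$ and $\int|z'|\,dx$ are bounded independently of $\ell$ and $k$. If
$k\kappa\ge0$, then $|k+\kappa|\ge|\kappa|$ and the primitive of $ve^{2ikx}$ is
$O(1/\ell)$. Integration by parts in the second equation gives
$z_2=1+O(1/\ell)$, and the first equation then gives $b_v=\hat v+O(1/\ell)$. If
$k\kappa\le0$, the primitive of $ve^{-2ikx}$ is $O(1/\ell)$. Then $\hat v$ and
$z_1$ are $O(1/\ell)$, and again $z_2=1+O(1/\ell)$. This proves (\ref{grat}).

Assume for the moment that
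\begin{equation}
|\sigma R(-\kappa)|<1.
\label{step}
\end{equation}
For small $t$ and for $k$ near $-\kappa$, the quantity $|\sigma R_t(k)|$ is
bounded by a constant less than $1$, and $|\hat g|\le1$. For the remaining real
$k$ we have $b_v(-k)\to0$ uniformly. Hence (\ref{rou}) holds, and the joining
assertion applies with $a^*_\tau=1$. By (\ref{comp}) and (\ref{grat}), uniformly
in $t$,
$$
\tilde P\to P_t,\qquad\tilde R(\kappa)\to R_t(\kappa)+\sigma,\qquad
\tilde R(-\kappa)\to\frac{R_t(-\kappa)}{1+\sigma R_t(-\kappa)}.
$$
Apply the degree principle in the variables $(t_P,t_0)$ of (\ref{tune}). For
large $\ell$ it gives values of $t$, tending to zero, for which $\tilde P=P$
and $\tilde R(\kappa)=R(\kappa)+\sigma$ exactly.

Finitely many such steps bring $R(\kappa)$ to zero. Let $R_\pm$ be the initial
values of $R(\pm\kappa)$. The function $1+\sigma R_-$ vanishes for at most one
$\sigma$. This value is not $0$, and by (\ref{ne1}) it is not $-R_+$. Join $0$
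to $-R_+$ by a path which avoids it. On the path choose points
$\sigma_0=0,\sigma_1,\dots,\sigma_n=-R_+$ so close together that
$$
\left|\frac{(\sigma_{j+1}-\sigma_j)R_-}{1+\sigma_jR_-}\right|<1.
$$
Append gratings of strengths $\sigma_{j+1}-\sigma_j$ in turn, each with its own
tuning. After $j$ steps, $R(\kappa)=R_++\sigma_j$ exactly. If the gratings are
long enough, $R(-\kappa)$ is as close as we wish to $R_-/(1+\sigma_jR_-)$. So
(\ref{step}) holds at every step, and at the end $R(\kappa)=0$.

It remains to remove the derivative. Now let $g$ be smooth, supported in
$[0,1]$, with $\hat g(\kappa)=1$ and $\hat g(-\kappa)=0$. For the potential
just obtained, put
$$
v(x)=\frac{\sigma}{\ell}\,g(x-\ell),\qquad\sigma=\frac{R'(\kappa)}{2i},
$$
and let $\ell\to\infty$ through multiples of $\pi/|\kappa|$. Since
$\|v\|_1\to0$, the joining assumptions hold with $a^*_\tau=1$. Apply
(\ref{born}) before the translation. Locally uniformly in complex $k$,
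$$
a_v=1+O(\ell^{-2}),\qquad
b_v=e^{-2ik\ell}\Big(\frac{\sigma}{\ell}\,\hat g(k)+O(\ell^{-3})\Big).
$$
Thus $b_v'(\kappa)\to-2i\sigma$, while $a_v'(\pm\kappa)$, $b_v(\pm\kappa)$ and
$b_v'(-\kappa)$ tend to zero. By (\ref{comp}) and (\ref{tune}),
$$
\big(\tilde P-P,\ \tilde R(\kappa),\ \tilde R'(\kappa)\big)
\to(t_P,t_0,t_1)
$$
uniformly for small $t$. The degree principle makes all three quantities vanish
at some $t_\ell\to0$. The finitely many functions that we have appended have
disjoint supports and arbitrarily small $C^1$ norms. The assertion is proved.

We can now complete the proof of (I). Attach the prescribed levels one at a
time. If $\eta>|\kappa|/20$, use the soliton. Otherwise, first produce a double
zero of $R$ at $-\kappa$ by a perturbation of height at most $d(E)$. Then
attach the narrow-band block, with $\delta$ so small that (\ref{half}) holds. By
(\ref{dist}), (\ref{cost}) and (\ref{one}), the stage has height at most
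$Cd(E)$. It adds the level $E$, changes no other level, and leaves the potential
admissible. The passage to the limit in Section 3 now gives (I).

\section{Conclusions}

For bounded potentials vanishing at infinity, the only restriction on the
discrete spectrum is that its levels approach the continuum. This settles the
problem of complex energy shifts in that class. If such a potential has
infinitely many levels $E_n$, then values $E_n+\Delta E_n$ outside $[0,\infty)$
are the complete set of levels of another such potential if and only if
$d(E_n+\Delta E_n)\to0$. The new potential is supplied by (I) with $V_0=0$ and
need not be close to the old one. For example, $1-i/\log(n+1)$,
$n=1,2,\dots$, is the exact list of eigenvalues of a smooth decaying potential.
The real parts may equally well be dense in $[0,\infty)$, and the
multiplicities may be unbounded.

Several questions remain open. Our construction gives no rate of decay and does
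not control the sign of $\im V$. The bound (\ref{lp}) is proved only for
symmetric spectra, because the narrow-band blocks and the gratings can be very
long. On a half-line one has $R(\kappa)R(-\kappa)=1$ instead of (\ref{ne1}), so
the reflection cannot be cancelled in this way. We do not know whether the
description of the possible spectra is the same there or in higher dimensions.

\end{document}
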